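# The Constant Term in the Airy Tale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $N$-independent constant $\mathcal A$ in the Airy formula for the squashed-sphere partition function of $U(N)$ M2-brane theories with three adjoints and fundamental flavors. The result holds for any squashing, any number of flavors and all real $R$ charges for which the integral converges. It covers the ADHM and $V^{5,2}$ theories and ABJM theory at level one. The matrix model is a one-dimensional gas with a Gaussian bulk and two strongly coupled edges. We show that the Wilson loops at an edge generate the partition function of another M2-brane theory, and we solve the resulting functional equation. The answer agrees with a recent proposal for the one-loop determinant of M-theory.

## 1 Introduction

Localization reduces the sphere partition function of $N$ M2-branes to a matrix integral, whose large $N$ expansion gives rare quantitative access to quantum M-theory. Bobev, De Smet, Hong, Reys and Zhang [1] conjectured that on the squashed sphere $S^3_b$

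$$Z_N=\mathcal C^{-1/3}e^{\mathcal A}\,\mathrm{Ai}\big[\mathcal C^{-1/3}(N-\mathcal B)\big]\big(1+O(e^{-\#\sqrt N})\big).\tag{1.1}$$

They gave $\mathcal B$ and $\mathcal C$ for five families of theories, and put the determination of $\mathcal A$ first among their open problems.

Benetti Genolini, Gaar, Gauntlett, Park and Sparks [2] have since proposed a formula for $\mathcal A$, based on a conjectural localization of the M-theory path integral. The proposal was extended to backgrounds with singular loci in [3,4]. To our knowledge, $\mathcal A$ has been derived in field theory only at special parameters where the matrix model is an ideal Fermi gas.

Here we derive $\mathcal A$ from the matrix model at general parameters, with no holographic or numerical input. We first express it through a single unknown function, the edge constant. Mirror symmetry with Wilson loops then gives a functional equation that relates different values of the squashing. This equation fixes the edge constant on several hyperplanes. Together with a decay estimate, it fixes it everywhere.

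The derivation is at the level of rigor usual for large $N$ matrix models, and it is not a mathematical theorem. The finite-$N$ identities, the solution of the functional equations and the final uniqueness argument are exact. Three analytic properties are obtained by standard physical arguments, without rigorous error bounds:

- the bulk of the gas is Gaussian up to exponentially small terms (Section 3.1);
- the edge constant is analytic in the parameters (Section 3.2);
- its perturbative expansions are asymptotic and can be combined (Sections 3.3 and 6.1).

Section 2 states the result and compares it with earlier work. Sections 3–6 contain the derivation, and Section 7 lists open questions. Three appendices collect special functions and two limits of the edge constant.

## 2 The Airy constant

### 2.1 The result

Let $\omega_1=b$, $\omega_2=1/b$, $Q=\omega_1+\omega_2$ and $\Omega=\omega_1\omega_2$. Everything below is invariant under a common rescaling of the parameters, so we leave $\Omega$ free. Let $S$ be the double sine function of Appendix A, and write $S(x\pm iu)=S(x+iu)S(x-iu)$. The matrix model is

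$$Z_N=\frac1{N!}\int\prod_{i=1}^N du_i\,\nu\,e^{-V(u_i)}\prod_{i<j}w(u_i-u_j),\tag{2.1}$$

$$w(u)=\frac{S(\pm iu)}{\prod_{a=1}^3S(\epsilon_a\pm iu)},\qquad \nu=\frac1{\sqrt\Omega\prod_aS(\epsilon_a)},\qquad e^{-V(u)}=\frac{e^{-\beta u}}{\prod_fS\big(\frac{Q-\gamma_f}2\pm iu\big)}.$$

The adjoint $R$ charges are $2\epsilon_a/Q$, with $\epsilon_a>0$ and $\sum_a\epsilon_a=Q$. The flavor $f$ has $R$ charge $1-\gamma_f/Q$, with $0<\gamma_f<Q$. At $u\to\pm\infty$ the potential grows like $\alpha_\pm|u|$, where

$$\alpha_\pm=\frac{2\pi a_\pm}{\Omega},\qquad a_\pm=\frac12\sum_f\gamma_f\pm\frac{\Omega\beta}{2\pi}.$$

We call $a_\pm$ the *slopes* and assume that both are positive.

We use the notation $[h]=2\sinh(ht/2)$. For an odd function $F$, the finite part is $\mathrm{fp}\!\int_0^\infty F\,dt/t=\frac12\int_{\mathbb R+i0}F\,dt/t$. Define

$$I(t)=\frac{\sum_j\sinh\omega_jt-\sum_a\sinh\epsilon_at}{[\omega_1][\omega_2][\epsilon_1][\epsilon_2][\epsilon_3]},\qquad \widehat E(a)=\mathrm{fp}\!\int_0^\infty\frac{dt}t\,\coth\frac{at}2\;I(t).\tag{2.2}$$

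Our result is that (1.1) holds with

$$\boxed{\;\mathcal A=\widehat E(a_+)+\widehat E(a_-)+\mathrm{fp}\!\int_0^\infty\frac{dt}t\,\frac{\big(\sum_f[\gamma_f]\big)^2}{[\omega_1][\omega_2][\epsilon_1][\epsilon_2][\epsilon_3]}\;}\tag{2.3}$$

and

$$\mathcal C=\frac{\Omega^2(a_++a_-)}{8\pi^2\epsilon_1\epsilon_2\epsilon_3\,a_+a_-},\qquad 
\mathcal B=\frac{\Omega(a_++a_-)}{24a_+a_-}\Big(\sum_a\frac1{\epsilon_a}-\frac Q\Omega\Big)+\sum_f\frac{\gamma_f\big(2\gamma_f^2-\sum_j\omega_j^2-\sum_a\epsilon_a^2\big)}{48\,\epsilon_1\epsilon_2\epsilon_3}.\tag{2.4}$$

- For the ADHM theory, $\epsilon_a=Q\Delta_a/2$, $\gamma_f=\epsilon_3$, and the slopes are $N_fQ\widetilde\Delta_{3,4}/2$ in the notation of [1].
- For the $V^{5,2}$ theory, $\epsilon_a=Q/3$, $\gamma_f=2Q/3$ and $a_\pm=N_fQ/3$.
- In both cases (2.4) reproduces the coefficients $(r,p,q)$ in Table 2 of [1].
- Up to normalization, $I(t)$ is Nekrasov's index of eleven-dimensional supergravity on $\mathbb C^5$ [5].

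### 2.2 Implications

**ABJM theory at level one.** This is the mirror of the ADHM theory with $N_f=1$. Put $(\hat\epsilon_1,\dots,\hat\epsilon_4)=(\epsilon_1,\epsilon_2,a_+,a_-)$. Identity (A.4) turns (2.3) into

$$\mathcal A=2\,\mathrm{fp}\!\int_0^\infty\frac{dt}t\,\frac{\sum_j\sinh\omega_jt-\sum_{a=1}^4\sinh\hat\epsilon_at}{[\omega_1][\omega_2]\prod_{a=1}^4[\hat\epsilon_a]}.\tag{2.5}$$

This is the formula proposed in [2], eqs. (2.4) and (3.4).

**The 't Hooft limit.** The coefficient $\mathfrak c^{\rm ADHM}(b)=-\lim\mathcal A/N_f^2$ at the conformal point was known analytically in [1] only for $b^2=1,3$. From (2.3) and (3.8),

$$\mathfrak c^{\rm ADHM}(b)=\frac{\zeta(3)}{\pi^2}\Big(\frac{9Q^2}{64}-\frac12\Big)-\mathrm{fp}\!\int_0^\infty\frac{dt}t\,\frac{\coth(Qt/8)}{[b][1/b]}.$$

**Small squashing.** As $b\to0$ one has $\mathcal A\simeq-\hat g_0/b^2$. For the conformal ADHM theory, with $c=\cosh t$, (2.3) gives

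$$\hat g_0=-\frac1{16}\,\mathrm{fp}\!\int_0^\infty\frac{dt}{t^2}\Big[\coth\frac{N_ft}2\,\frac{(2c+1)^2}{c\sinh t}+\frac{N_f^2}{c(c-1)}\Big].$$

The finite parts of $t^{-2}$ times $\frac1{c-1}$, $\frac1c$ and $\frac1{2c+1}$ are $\frac{\zeta(3)}{2\pi^2}$, $-\frac{4\mathsf G}\pi$ and $-\frac{3\sqrt3\,\mathsf L}{4\pi}$. Here $\mathsf G$ is Catalan's constant and $\mathsf L=L(2,\chi_{-3})$. Partial fractions, here and in the analogous $V^{5,2}$ integral, give:

| Theory | $\hat g_0$ from (2.3) | Value reported in [1] |
|---|---|---|
| ADHM, $N_f=1$ | $-\frac{5\zeta(3)}{16\pi^2}-\frac{\mathsf G}{2\pi}=-0.1838410\ldots$ | $-0.183841023338$ |
| ADHM, $N_f=6$ | $-\frac{29\zeta(3)}{24\pi^2}-\frac{9\mathsf G}\pi+\frac{5\sqrt3\,\mathsf L}{4\pi}=-2.2327724\ldots$ | $-2.232772433361$ |
| $V^{5,2}$, $N_f=1$ | $-\frac{5\zeta(3)}{9\pi^2}-\frac{\sqrt3\,\mathsf L}{6\pi}=-0.1394556\ldots$ | $-0.139455670622$ |

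None of these is a free-fermion point. The second row is not covered by Section 5, so it tests the argument of Section 6.

### 2.3 Previous results

- The constant was found by Fermi gas methods on the round sphere with two masses [6,7], at $b^2=3$ [8], and for odd $b^2$ with one mass tuned [9]. In our variables these cases lie on the locus $\epsilon_a=\omega_j$. There (2.3) also gives the formula for general $N_f$ that was found numerically in Section 3 of [1].
- Mariño and Putrov [10] viewed one-node models as interacting gases and argued that short-range forces lead to an Airy function. Section 3 builds on this idea. Their argument did not determine $\mathcal B$ or $\mathcal A$.
- Hong [11] gave closed forms for the first two orders of $\mathcal A$ at large squashing in the ABJM and ADHM theories. Hosseini [3] proposed the leading order for $V^{5,2}$.
- The expression (2.5) is due to [2], and bulk prescriptions for flavored models are due to [3,4]. What we add is a derivation of (2.3) in the field theory.

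## 3 Step I: the bulk and the edges

Put $Y(u)=\mu-V(u)$ and $\Xi[Y]=\sum_Ne^{\mu N}Z_N$. By (A.1) and (A.2), the pair potential $U=-\log w$ has Fourier transform

$$\widehat U(t)=\frac{2\pi K(t)}t,\qquad K(t)=\frac{[\epsilon_1][\epsilon_2][\epsilon_3]}{[\omega_1][\omega_2]}.\tag{3.1}$$

We call $K$ the kernel of $w$ and set $\kappa=\widehat U(0)$. The potential $U$ is positive definite and decays exponentially. The self-weight is determined by the pair weight:

$$\nu=\lim_{u\to0}\frac{\sqrt{w(u)}}{2\pi|u|}.\tag{3.2}$$

### 3.1 The bulk is Gaussian

Suppose first that one $\epsilon_a$ equals one $\omega_j$. The kernel is then $K_0=[x][y]/[x+y]$, where $x,y$ are the other two $\epsilon$'s. Cauchy's determinant gives

$$\Xi_0[Y]=\det\big(1+e^{Y(\hat u)}\rho_0(\hat p)\big),\qquad \rho_0(p)=\frac1{e^{xp}+e^{-yp}},\qquad \hat u\hat p-\hat p\hat u=i .$$

Where $Y\gg1$, the two Fermi points lie at $|p|\sim Y$. Near the right one, $\rho_0=e^{-xp}$ up to exponentially small terms. Since $e^{-x\hat p}$ shifts $u$ by $ix$,

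$$e^{Y/2}e^{-x\hat p}e^{Y/2}=e^{i\theta(\hat u)}e^{-x\hat p}e^{-i\theta(\hat u)},\qquad \widehat{\theta'}=\frac t2\coth\frac{xt}2\;\widehat Y .$$

This Fermi point therefore sits at $p=\theta'(u)$, to all orders in derivatives of $Y$. Including the left one, the density $n=\delta\log\Xi_0/\delta Y$ is

$$\widehat n=\frac t{4\pi}\Big(\coth\frac{xt}2+\coth\frac{yt}2\Big)\widehat Y=\frac{\widehat Y}{\widehat U_0}.$$

So $\log\Xi_0$ has the local density $\frac12YU_0^{-1}Y+p_0$. The Sommerfeld expansion at constant $Y$ gives $p_0=-\frac1{2\pi}\int_0^\infty\log K_0\,dt$.

For general parameters write $U=U_0+U_1$. Since $K-K_0$ decays exponentially, $U_1$ is smooth. By (3.2), the weight in (2.1) is the free-fermion weight times $\exp\big(-\frac12\sum_{i,j}U_1(u_i-u_j)\big)$, diagonal terms included. Hence

$$\Xi[Y]=\big\langle\Xi_0[Y+\phi]\big\rangle,$$

where $\phi$ is a complex Gaussian field with covariance $-U_1$. Its fluctuations are of order one, so the quadratic form above applies wherever $Y\gg1$. The integral over $\phi$ is then Gaussian, and it replaces $U_0$ by $U$ and $K_0$ by $K$. The bulk density of $\log\Xi$ is

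$$\tfrac12\,YU^{-1}Y+p_0,\qquad p_0=\frac\pi{12}\Big(\sum_a\frac1{\epsilon_a}-\sum_j\frac1{\omega_j}\Big),\tag{3.3}$$

with corrections exponentially small in $Y$. Bulk correlations decay exponentially, because $1/\widehat U$ is analytic in a strip.

### 3.2 The edges

The Gaussian description fails only within a finite distance of the points $u_\pm$ where the linear asymptotes of $Y$ vanish. These two edges decouple at large $\mu$. Each sees a linear potential, in which a change of $\mu$ is only a translation. Each therefore adds a constant:

$$\log\Xi=\int_{u_-}^{u_+}\big(\tfrac12YU^{-1}Y+p_0\big)du+E(a_+)+E(a_-)+O(e^{-\#\mu}).\tag{3.4}$$

The *edge constant* $E(a;T)$ depends only on the slope and on $T=(\epsilon_1,\epsilon_2,\epsilon_3|\omega_1,\omega_2)$. It is symmetric in the $\epsilon$'s and in the $\omega$'s.

It is also real analytic in $(a,T)$. To see this, cut the gas where $Y$ takes a fixed large value. One side is Gaussian with exponentially small local corrections. The other side contains finitely many particles on average and contributes a convergent positive integral with an analytic integrand. Neither can undergo a phase transition.

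To evaluate (3.4), write $V=\beta u+V_s$. By (A.1),

$$\widehat V_s=-\frac{2\pi\sigma}t,\qquad \sigma=\frac{\sum_f[\gamma_f]}{[\omega_1][\omega_2]}.$$

Replacing $Y$ by its piecewise linear asymptote gives $\big(\frac{\mu^3}{6\kappa}+p_0\mu\big)\big(\alpha_+^{-1}+\alpha_-^{-1}\big)$. The remainder is localized near $u=0$, and its $\beta$ dependence drops out by parity. Its term linear in $\mu$ is $\mu/2$ times the $t^0$ coefficient of $\sigma/K+\sigma/(tK'(0))$. Its $\mu$-independent term is, by Parseval's formula,

$$\mathcal G=\mathrm{fp}\!\int_0^\infty\frac{dt}t\,\frac{\sigma^2}K .\tag{3.5}$$

Altogether,

$$\log\Xi=\frac{\mathcal C}3\mu^3+\mathcal B\mu+\mathcal A+O(e^{-\#\mu}),\qquad \mathcal A=E(a_+)+E(a_-)+\mathcal G,\tag{3.6}$$

with $\mathcal B$ and $\mathcal C$ as in (2.4). The usual inverse Laplace transform [6] gives (1.1). Since $\mathcal G$ is the last term of (2.3), it remains to show that

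$$D(a;T)\equiv E(a;T)-\widehat E(a;T)$$

vanishes.

### 3.3 Three limits

**Small slope.** The gradient expansion $\log\Xi=\int du\,\big(P_0(Y)+P_2(Y)Y'^2+\dots\big)$ contains only even numbers of derivatives. So $E$ has an expansion in odd powers of $a$, as does $\widehat E$. Hence

$$D(a;T)=d_0(T)/a+O(a).\tag{3.7}$$

**Large slope.** The density is now proportional to $a$, and the edge is the soft edge of a unitary matrix model with a smooth additional interaction. Its genus expansion [12] runs in powers of $a^{-2}$. The genus-one term contains $-\frac1{24}$ times the logarithm of the coefficient of the square root in the density. With the planar term from Appendix C,

$$E=\frac{\zeta(3)\big(\sum\epsilon_a^3-\sum\omega_j^3\big)}{24\pi^2\,\Omega\,\epsilon_1\epsilon_2\epsilon_3}\,a^2-\frac1{24}\log a+\text{const}+O(a^{-2}).\tag{3.8}$$

The function $\widehat E$ has an expansion of the same form with the same first two terms. This follows from

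$$I(t)=-\frac{\sum\epsilon_a^3-\sum\omega_j^3}{6\,\Omega\,\epsilon_1\epsilon_2\epsilon_3\,t^2}-\frac1{24}+O(t^2).$$

Therefore

$$D(a;T)=D_\infty(T)+O(a^{-2}).\tag{3.9}$$

**Free fermions.** Appendix B shows that

$$D(a;T)=0\quad\text{if }\epsilon_i=\omega_j\text{ for some }i,j.\tag{3.10}$$

## 4 Step II: mirror symmetry and Wilson loops

From now on we write the three $\epsilon$'s as $x,y,z$.

### 4.1 Mirror symmetry

Fix $z$ and put $\gamma=Q-z$. For positive $x,y$ with $x+y=\gamma$, define

$$f_{x,y}(u)=\frac{e^{-\pi(x-y)u/\Omega}}{S(\frac z2\pm iu)},\qquad k_{x,y}(u)=\frac1{S(x-iu)S(y+iu)},\qquad m(u)=\prod_{i\ne j}\frac{S(iu_{ij})}{S(z+iu_{ij})}.$$

Thus $f_{x,y}$ is a single flavor with slopes $(x,y)$.

We use the following results of Belousov, Derkachov, Kharchev and Khoroshkin [13]. The wave function of the hyperbolic Ruijsenaars system defines a unitary map between symmetric functions of $u_1,\dots,u_N$ and of $p_1,\dots,p_N$, with three properties.

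1. Multiplication by $\prod_if_{x,y}(p_i)$ acts on $L^2(m\,du)$ as the Baxter operator, with kernel
$$\frac{(\sqrt\Omega\,S(z))^{-N}}{N!}\prod_{i,j}k_{x,y}(u_i-u'_j)\,m(u').$$
2. For $z<\omega_2$, multiplication by the $r$-th elementary symmetric polynomial in the $e^{2\pi p_i/\omega_2}$ acts as the Macdonald operator
$$\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}\frac{\sinh\frac\pi{\omega_2}(u_{ij}-iz)}{\sinh\frac\pi{\omega_2}u_{ij}}\ \prod_{i\in I}e^{-i\omega_1\partial_{u_i}} .$$
3. The same statements hold with $u$ and $p$ exchanged. This combines bispectral duality with the reflection $z\to Q-z$.

For $a+a'=\gamma$, consider $\mathrm{Tr}\,\prod_i f_{a,a'}(u_i)\prod_i f_{x,y}(p_i)$. In the $u$ representation this is (2.1) with adjoints $(x,y,z)$ and slopes $(a,a')$. In the $p$ representation it is (2.1) with adjoints $(a,a',z)$ and slopes $(x,y)$. The two constants (3.6) are therefore equal.

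The expression (2.3) has the same symmetry. By (A.3), its integrand, apart from $dt/t$, is

$$\frac{2[\gamma]\big(\sum_j\sinh\omega_jt+\sinh\gamma t-\sinh zt-\sinh xt-\sinh yt-\sinh at-\sinh a't\big)}{[\omega_1][\omega_2][z][x][y][a][a']}.$$

Subtracting, we obtain at fixed $\omega_{1,2}$

$$D(a;x,y,z)+D(a';x,y,z)=D(x;a,a',z)+D(y;a,a',z),\qquad a+a'=x+y.\tag{4.1}$$

### 4.2 Wilson loops as a dual gas

Take the slopes $(\bar a,a')$, with $\bar a=a+\omega_1$, $a>0$ and $\bar a+a'=\gamma$. This implies $z<\omega_2$. Insert into the trace the generating function of antisymmetric Wilson loops,

$$W=\prod_i\big(1+\zeta e^{2\pi u_i/\omega_2}\big).$$

In the $p$ representation, the Macdonald operators act on the Baxter kernel. On the diagonal this gives a gas of two species: the $r$ shifted particles $I$ and the remaining particles $J$. Put $q_i=p_i-i\omega_1/2$ for $i\in I$. The $I$ particles have fugacity $\zeta e^\mu$ and one-body weight $f_{x,y}(q+i\omega_1/2)$.

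The $JJ$ and $II$ pair weights and self-weights are those of (2.1), with adjoints $(z,\bar a,a')$ and $(z,a,a'+\omega_1)$ respectively. Using $S(v)=2\sin(\pi v/\omega_2)S(v+\omega_1)$, the mixed weight is

$$w_{IJ}(v)=\frac{S(\frac{\omega_1}2\pm iv)}{S(z+\frac{\omega_1}2\pm iv)\,S(a'+\frac{\omega_1}2\pm iv)\,S(a+\frac{\omega_1}2\pm iv)},\qquad v=q_i-p_j .$$

By (A.2), the three kernels are

$$K_{JJ}=\frac{[z][a'][\bar a]}{[\omega_1][\omega_2]},\qquad K_{IJ}=\frac{[z][a'][a]}{[\omega_1][\omega_2]},\qquad K_{II}=\frac{[z][a'+\omega_1][a]}{[\omega_1][\omega_2]}.$$

We move the $q$ contours slightly above $\mathrm{Im}\,q=-\omega_1/2$. This crosses no poles and makes $\log w_{IJ}$ smooth. So far everything is exact at finite $N$.

Now send $\mu\to\infty$ with $e^{\mu_d}=\zeta e^{\mu\omega_1/\bar a}$ fixed. Each $I$ particle shifts the function $Y$ of the $J$ gas by $-U_{IJ}$. By (3.3), integrating out the $J$ gas has three effects.

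*Pair weight.* The kernel of the $I$ particles becomes

$$K_{II}-\frac{K_{IJ}^2}{K_{JJ}}=\frac{[z][a][x+y]}{[\bar a][\omega_2]}.$$

Here we used $[a'+\omega_1][\bar a]-[a'][a]=[\omega_1][\gamma]$. This is the kernel (3.1) of

$$T_d=(x+y,\,z,\,a\,|\,a+\omega_1,\,\omega_2).$$

*Self-weight.* It is multiplied by the square root of the induced pair factor at zero separation. So (3.2) is preserved, and it becomes the $\nu$ of $T_d$.

*One-body weight.* In Fourier space, $Y=\mu+\log f_{x,y}$ is multiplied by

$$e^{-\omega_1t/2}-\frac{[a]}{[\bar a]}=e^{-\bar at/2}\,\frac{[\omega_1]}{[\bar a]}.$$

This multiplies $\mu$ and $\beta$ by $\omega_1/\bar a$, replaces $\sigma$ by $[\gamma]/([\bar a][\omega_2])$, and shifts the argument to $\tilde q=q+i\bar a/2$. The result is the flavor $f_{x,y}(\tilde q)$ for the periods $(\bar a,\omega_2)$. Its poles have $|\mathrm{Im}\,\tilde q|\ge(z+a)/2$, while the contour is just above $\mathrm{Im}\,\tilde q=a/2$. We may therefore move $\tilde q$ to the real axis.

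This potential confines the $I$ particles to the bulk of the $J$ gas, which justifies the use of (3.3). We conclude that

$$\lim_{\mu\to\infty}\langle W\rangle=\Xi_d(\mu_d),\tag{4.2}$$

where $\Xi_d$ is the grand partition function of (2.1) with data $T_d$ and one flavor of slopes $(x,y)$. The slope $\bar a$ of the original theory has become a squashing parameter.

### 4.3 The functional equation

Now take $\mu_d$ large and compare the constant terms in the logarithm of (4.2). On the right we use (3.6).

On the left we use the $u$ representation. There $W$ acts as a flavor with $\gamma_f=-\omega_1$, that is $\sigma=-1/[\omega_2]$. It sits in the bulk at the point where $Y=\bar a\mu_d/\omega_1$, and it lowers the right slope from $\bar a$ to $a$. The calculation of Section 3.2, centered at that point, gives an odd polynomial in $\mu_d$ plus a constant. Equating the constants,

$$E(a;T)-E(\bar a;T)+\mathrm{fp}\!\int_0^\infty\frac{dt}t\frac{[\omega_1]}{[x][y][z][\omega_2]}=E(x;T_d)+E(y;T_d)+\mathrm{fp}\!\int_0^\infty\frac{dt}t\frac{[x+y]}{[z][a][\bar a][\omega_2]}.$$

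The function $\widehat E$ obeys the same equation. To see this, apply (A.4) to the six weights $(x,y,z,a,-\bar a,-\omega_2)$, once with $(u,v)=(a,-\bar a)$ and once with $(u,v)=(x,y)$.

For positive arguments with $h_1+\dots+h_4=\omega_1+\omega_2$, define

$$\Phi(h_1,h_2,h_3,h_4|\omega_1,\omega_2)=\sum_{i=1,2}D(h_i;\,h_1+h_2,h_3,h_4|\omega_1,\omega_2).\tag{4.3}$$

Subtracting the equations for $E$ and $\widehat E$ gives

$$\boxed{\;D(a;x,y,z|\omega_1,\omega_2)-D(a+\omega_1;x,y,z|\omega_1,\omega_2)=\Phi(x,y,z,a\,|\,a+\omega_1,\omega_2).\;}\tag{4.4}$$

We derived this for $a+\omega_1<x+y$. By analyticity it holds for all $a>0$ and all $T$. It also holds with $\omega_1$ and $\omega_2$ exchanged.

The left side of (4.4) is symmetric in $x,y,z$, and (4.3) is symmetric in $h_3,h_4$. Hence $\Phi$ is symmetric in all four $h_i$, and any pair may be used in (4.3). With (3.10) this gives

$$\Phi=0\quad\text{if }h_i=\omega_k\ \text{ or }\ h_i+h_j=\omega_k\ \ (i\ne j).\tag{4.5}$$

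## 5 Step III: special slopes

Fix $T$ and write $d(a)=D(a;T)$. Each relation below is derived in an open set of parameters. Relations among $d(x)$, $d(x+y)$ and $d(\omega_j)$ then extend to all $T$ by analyticity.

1. Let $\omega_1<x$. Equations (4.4) and (4.5) at $a=x-\omega_1$ give $d(x-\omega_1)=d(x)$. Also $d(\omega_1)+d(x-\omega_1)=\Phi(\omega_1,x-\omega_1,y,z)=0$. So $d(x)=-d(\omega_1)$ for all $T$. By symmetry, $d(\omega_1)=d(\omega_2)$.

2. Let $z<\omega_2$. Equation (4.1) at $a=\omega_1$ has $a'=\omega_2-z$, and its right side vanishes by (3.10). So $d(\omega_2-z)=-d(\omega_1)$. The same holds under permutations.

3. Let $x<\omega_1$ and $y<\omega_2$. Since $(\omega_1-x)+(\omega_2-y)=z$,
$$d(\omega_1-x)+d(\omega_2-y)=\Phi(\omega_1-x,\omega_2-y,x,y)=0,$$
by (4.5). By steps 1 and 2 the left side is $-2d(\omega_1)$. So $d(\omega_1)=0$.

4. Equations (4.4) and (4.5) at $a=\omega_2-z$ and at $a=\omega_2$ give $d(x+y)=d(\omega_2-z)$ and $d(Q)=d(\omega_2)$.

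Therefore, for every $T$,

$$D(a;T)=0\quad\text{for }a\in\{\epsilon_i,\ \epsilon_i+\epsilon_j\ (i\neq j),\ \omega_k,\ Q\}.\tag{5.1}$$

This already gives (2.3) for all $b$ in the conformal ADHM theory with $N_f\le4$.

It also settles $V^{5,2}$. In units $Q=3$, equations (4.1), (4.3) and (5.1) give

$$d(a)+d(2-a)=2D(1;a,2-a,1)=0,\qquad d(a)+d(1-a)=2D(1;2,a,1-a)=0 .$$

So $d$ has period one, and $d(N_f)=d(1)=0$ for all $N_f$.

We need one more consequence. Evaluating $\Phi(x,y,a,z-a)$ with two different pairs gives

$$D(a;x,y,z)+D(z-a;x,y,z)=D(a;x+a,y,z-a)+D(x;x+a,y,z-a).$$

Expand at small $a$ using (3.7) and (5.1). The order $a^0$ gives $(\partial_x-\partial_z)d_0=0$. So $d_0$ is independent of the $\epsilon$'s at fixed $\omega$'s, and it vanishes by (3.10). Consequently

$$\Phi=O(h_i)\quad\text{as }h_i\to0 .\tag{5.2}$$

## 6 Step IV: general slopes

Fix $x$, $y$ and $\omega_1$ with $\delta=x+y-\omega_1>0$, and let $z$ vary, so that $\omega_2=z+\delta$. Every $T$ is of this form after a permutation. Write

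$$D(a,z)=D(a;x,y,z|\omega_1,z+\delta),\qquad P(a,z)=\Phi(x,y,z,a\,|\,a+\omega_1,z+\delta).$$

Equation (4.4), first for $\omega_1$ and then for $\omega_2$, gives

$$D(a,z)-D(a+\omega_1,z)=P(a,z),\tag{6.1}$$

$$D(q,p)=D(p+q+\delta,p)+D(p,p+q)+D(q,p+q).\tag{6.2}$$

In (6.2) we evaluated $\Phi(x,y,p,q|\omega_1,p+q+\delta)$ with the pair $(p,q)$. Iterating (6.2) drives the arguments to infinity, so we need the size of $P$ there.

### 6.1 A weak-coupling estimate

By the symmetry $(a,\omega_1)\leftrightarrow(z,\delta)$ we may take $a\ge z$. Treat $x,y,\omega_1$ as small compared with $z$, and put $s=x+y$. By (4.3), $P$ involves two edges with the small slopes $x$ and $y$ and with kernel

$$K=\frac{[s][z][a]}{[a+\omega_1][z+\delta]}.$$

At $\omega_1=0$ this is the free-fermion kernel $K_0=[s][z]/[z+s]$. The difference $K-K_0$ is $s\omega_1$ times a Taylor series in $s$ and $\omega_1$, with coefficients that decay exponentially in $t$. So we can use ordinary perturbation theory in $K-K_0$, together with the gradient expansion.

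The connected free-fermion correlators are momentum integrals of products of Fermi functions for $\rho_0=(e^{sp}+e^{-zp})^{-1}$. Because of the region $p\sim1/s$, each is $s^{-1}$ times a Taylor series in $s$. A connected diagram with $l$ interaction lines contains at most $l+1$ such correlators. It is therefore $\omega_1^l/s$ times a Taylor series. Integration across the edge supplies a factor $1/x$ or $1/y$, and gradient corrections supply positive powers of the slope.

Expanding (2.2) under the integral shows that $\widehat E$ has the same structure. Hence $xys\,P$ has a Taylor expansion in $(x,y,\omega_1)$, with coefficients homogeneous in $(a,z)$.

By (4.5), $P$ vanishes at $\omega_1=0$, $\delta=0$, $x=\omega_1$ and $y=\omega_1$. By (5.2), it also vanishes at $x=0$ and $y=0$. Each homogeneous term of $xys\,P$ is thus divisible by

$$x^2y^2\,\omega_1\,\delta\,(x-\omega_1)(y-\omega_1).$$

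The expansion starts at degree eight, and $P=O(z^{-5})$ at fixed $a/z$.

The expansion parameter stays small when $a\gg z$. The longest range of the interaction is $a$, while the width of the edge is of order $az/x$, so their ratio is $x/z$ for any $a/z$. The parameter $a$ enters only through the slope and through momenta $t\sim1/a$. Each coefficient is therefore $a/z$ times a function with a regular expansion in $z/a$.

We thus have a double expansion in $(x,y,\omega_1)/z$ and $z/a$, and we estimate it by its first nonzero term. Equations (3.9) and (6.1) give $P=O(a^{-3})$ at fixed $z$, so the first nonzero term is at most of order $a^{-3}z^{-2}$. For any $z_0>0$ we obtain

$$|P(a,z)|\le\frac C{a^2z^2(a+z)},\qquad a,z\ge z_0 .\tag{6.3}$$

The results of Section 5 do not depend on this estimate.

### 6.2 Uniqueness

Let $R(a,z)=D(a,z)-D_\infty(z)$, with $D_\infty$ as in (3.9). By (6.1), $R(a,z)=\sum_{n\ge0}P(a+n\omega_1,z)$. So (6.3) implies that

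$$M=\sup_{a,z\ge z_0}\frac{|R(a,z)|}{v(a,z)},\qquad v(a,z)=\frac1{az^2(a+z)},$$

is finite. By (5.1), $D(z,z)=0$, and hence

$$|D_\infty(z)|=|R(z,z)|\le\frac M{2z^4}.\tag{6.4}$$

Let $\mathcal T$ be the positive linear operator on the right of (6.2). In terms of $R$, that equation reads

$$R(q,p)=\mathcal TR(q,p)+2D_\infty(p+q).\tag{6.5}$$

The function $v_0(q,p)=1/(qp^2)$ satisfies $\mathcal Tv_0=v_0$ at $\delta=0$. Both $v_0$ and $v$ decrease in their first argument. So for $\delta>0$,

$$\mathcal Tv_0\le v_0,\qquad (v-\mathcal Tv)(q,p)\ge\frac2{p\,(p+q)^2(p+2q)}\ge\frac2{(p+q)^4}.\tag{6.6}$$

Each application of $\mathcal T$ increases the sum of the arguments by at least $z_0$. Therefore $\mathcal T^nv\le v_0/(nz_0)\to0$, and also $\mathcal T^nR\to0$.

By (6.4) and (6.6), the last term of (6.5) is bounded in absolute value by $\frac M2(v-\mathcal Tv)$. Iterating (6.5) gives

$$|R|\le\frac M2\sum_{n\ge0}\mathcal T^n(v-\mathcal Tv)=\frac M2\,v .$$

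So $M\le M/2$, which forces $M=0$. Then $R=0$, and $D_\infty=0$ by (6.4). Since $z_0$ was arbitrary, $D$ vanishes identically. This completes the derivation of (2.3).

## 7 Discussion

We have computed the full perturbative partition function of the one-node M2-brane theories, including its normalization. Several questions remain.

- A mathematical proof would require error bounds for (3.4) and for the expansions behind (3.7), (3.9) and (6.3), as well as a proof of analyticity.
- We have not treated ABJM theory at $k>1$, or the $N^{0,1,0}$ and $Q^{1,1,1}$ theories, whose integrands are complex. The proposal of [2] for ABJM is a sum of four functions $\widehat E$, which suggests that the same edges occur there.
- We used only the constant term of (4.2). Its exponentially small terms relate the membrane instantons of different theories and may determine them.
- The large-$a$ expansion of $\widehat E$ is governed by the index that is conjectured in [14] to count constant maps to $\mathbb C^5$. It would be useful to identify the edge with that Gromov–Witten theory directly.

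## A Double sine functions

For $0<\mathrm{Re}\,x<Q$,

$$\log S(x)=\mathrm{fp}\!\int_0^\infty\frac{dt}t\,\frac{[2x-Q]}{[\omega_1][\omega_2]}.\tag{A.1}$$

It satisfies $S(x)S(Q-x)=1$ and $S(x)\simeq2\pi x/\sqrt\Omega$ near $x=0$. The function used in [1] is $s_b(x)=S(Q/2-ix)$.

We use the elementary identities

$$[p][q][r]=[p+q+r]-[-p+q+r]-[p-q+r]-[p+q-r],\tag{A.2}$$

$$[u][v][u+v]=2\big(\sinh(u+v)t-\sinh ut-\sinh vt\big).\tag{A.3}$$

For weights $h_i$ that sum to zero, put $\mathcal I(h)=-\sum_i\sinh(h_it)/\prod_i[h_i]$. Then $I=\mathcal I(\epsilon_1,\epsilon_2,\epsilon_3,-\omega_1,-\omega_2)$. From (A.3) and $\coth\frac{ut}2+\coth\frac{vt}2=2[u+v]/([u][v])$ we get

$$2\,\mathcal I(h_1,\dots,h_4,u,v)=\Big(\coth\frac{ut}2+\coth\frac{vt}2\Big)\,\mathcal I(h_1,\dots,h_4,u+v)+\frac{[u+v]}{\prod_{i=1}^4[h_i]}.\tag{A.4}$$

## B The free-fermion edge

This appendix rederives the known free-fermion constant [6,7] in the form we need. Take $T=(m,x,y|m,L)$ with $L=x+y$, so that $\alpha=2\pi a/(mL)$. Place the edge at $u=0$. The one-particle operator is

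$$e^{-\alpha\hat u/2}\rho_0(\hat p)\,e^{-\alpha\hat u/2}=e^{-H},\qquad H=\alpha\hat u+\Theta(\hat p).$$

Here $-\log\rho_0(p)$ is the average of $\Theta(p+i\tau)$ over $|\tau|<\alpha/2$. In Fourier space,

$$|\widehat\Theta(s)|=\frac{\pi\alpha}{2\sinh(\alpha s/2)\sinh(\pi s/L)}.$$

By (3.4), $\partial_\alpha E$ is the cutoff-independent part of $-\mathrm{Tr}\,\hat u\,(1+e^H)^{-1}$. We have $\hat u=(H-\Theta(\hat p))/\alpha$, and $H$ is conjugate to $\alpha\hat u$ by a function of $\hat p$. The trace is therefore equal to its classical phase-space integral. Integrating over $u$ and applying Parseval's formula gives

$$\partial_\alpha E=-\frac1{4\pi\alpha^2}\,\mathrm{fp}\!\int_{\mathbb R}\Theta^2dp=-\frac1{16}\,\mathrm{fp}\!\int_0^\infty\frac{ds}{\sinh^2(\alpha s/2)\sinh^2(\pi s/L)}.$$

On this locus (A.3) gives $I=1/(8\sinh^2(mt/2))$. The substitution $t=2\pi s/(mL)$ then shows that $\partial_\alpha\widehat E=\partial_\alpha E$. By (3.7) the difference has no constant term, so (3.10) follows.

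## C The planar edge

Reflect the edge so that $Y=\alpha u$. At large $\alpha$ we maximize $\int Yn-\frac12\int nUn$ over densities supported on $u>u_0$. Factorize $\kappa/\widehat U(t)=\hat g(t)\hat g(-t)$, with

$$\hat g(t)=\int_0^\infty g(s)e^{ist}ds=e^{i\lambda t}\,\frac{\prod_a\Gamma(1-i\epsilon_at/2\pi)}{\prod_j\Gamma(1-i\omega_jt/2\pi)}.$$

The constant $\lambda$ is chosen so that $\hat g$ has power growth in the upper half-plane. Let $m_k$ be the moments of $g$.

Setting $n=g*\psi$ diagonalizes the quadratic form. The maximum is at $\psi=\alpha(u+m_1)/\kappa$, and the soft-edge condition gives $u_0=-m_1$. Subtracting the reference integral in (3.4) leaves

$$\frac{\alpha^2}{2\kappa}\Big[\int_{-m_1}^0(u+m_1)^2du-\int_0^\infty ds\,g(s)\int_{-s}^0(u+m_1)(u+s)\,du\Big]=\frac{\alpha^2}{12\kappa}\big(m_3-3m_1m_2+2m_1^3\big).$$

The last bracket is the third cumulant of $g$, which equals $2\zeta(3)\big(\sum\epsilon_a^3-\sum\omega_j^3\big)/(2\pi)^3$. With $\kappa=2\pi\epsilon_1\epsilon_2\epsilon_3/\Omega$, this gives the first term of (3.8).
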